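# A short proof that unary unambiguity is decidable in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drabik, Dürr, Frei, Mazowiecki and Węgrzycki proved that unambiguity of a unary automaton $\mathcal A$ can be decided in time $|\mathcal A|^{1+o(1)}$. We give a short proof that uses one truncated depth-first search and one counting identity. It also gives time $O(|\mathcal A|\log|\mathcal A|)$, the quasilinear bound they left open. We then give direct proofs of their other unary algorithms and of their conditional lower bounds.

## 1. Introduction

A nondeterministic finite automaton (NFA) is *unambiguous* if every word has at most one accepting run. It is *finitely* or *polynomially ambiguous* if the number of accepting runs is bounded by a constant or by a polynomial in the word length, respectively. It is *unary* if its alphabet has one letter. Its size $|\mathcal A|$ counts states, letters and transitions.

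A *weighted automaton* has integer weights on its transitions. It assigns to each accepted word the least total weight of an accepting run. It is *determinisable* if a deterministic weighted automaton computes the same partial function. As in [1], arithmetic operations have unit cost. All our algorithms are deterministic.

### Previous results

Weber and Seidl [2] characterised finite and polynomial ambiguity by forbidden patterns. Unambiguity and polynomial ambiguity can be tested in quadratic time, and finite ambiguity in cubic time [3]. Determinisability of an unambiguous weighted automaton can be tested in quadratic time [4].

Drabik et al. [1] gave matching conditional lower bounds, and faster algorithms for unary automata. Their central technical result, Theorem 1.3(a), decides unary unambiguity in time $|\mathcal A|^{1+o(1)}$. I know of no better bound and no other proof. They left open a bound that is linear up to polylogarithmic factors, noting that it would follow from a better estimate on sums of greatest common divisors.

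### Results

**Theorem 1.** Unambiguity of a unary NFA $\mathcal A$ with state set $Q$ can be decided in time $O(|\mathcal A|+|Q|\log|Q|)$.

Section 2 is a complete proof of the original $|\mathcal A|^{1+o(1)}$ bound. Section 3 speeds up its last step. The proof is simpler than that of [1] in two ways.

- **The graph argument.** The proof in [1] rebuilds each cycle around a single gate, using new paths and bypass edges. It then forms three auxiliary acyclic graphs, runs a spanning-tree dynamic program on two of them, and combines the results by sumsets. We replace all of this by one search of the graph itself (Lemma 3).
- **The arithmetic argument.** The proof in [1] compares all pairs of moduli and bounds the resulting gcd sum. We count intersections with one identity (Lemma 4). No gcd sum arises, and we make no claim about the gcd-sum question of [1].

For completeness, Sections 4 and 5 reprove the rest of Theorems 1.1–1.4 of [1]. The statements below are theirs. The new proofs need neither the Weber–Seidl characterisations nor the twins property.

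**Theorem 2.** Finite ambiguity and polynomial ambiguity of unary NFAs are decidable in linear time. So is determinisability of unary unambiguous weighted automata.

**Theorem 3.** Let $\varepsilon>0$. The following hold already over the alphabet $\{0,1\}$.

1. Under the 2-OV hypothesis or the $k$-Cycle hypothesis, there is no $O(|\mathcal A|^{2-\varepsilon})$ algorithm for unambiguity, for polynomial ambiguity, or for determinisability of unambiguous weighted automata.
2. Under the 3-OV hypothesis, there is no $O(|\mathcal A|^{3-\varepsilon})$ algorithm for finite ambiguity.

### Credit

No result of [1] is assumed, but we keep its plan of separating the cycles and reducing to disjointness of residue classes. The folding of residue tables in Section 3 is also from [1]. Skipping non-branching nodes is a standard device in enumeration algorithms. Lemma 4 is an instance of Möbius inversion; a gcd-weighted version appears in work of Fornal and Sun [5, §5] on an extremal problem. The route to lower bounds through language intersection follows [1] and Wehar [6].

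## 2. Unary unambiguity

View the automaton as a directed graph. Add a vertex $s$ with an edge to every initial state, and a vertex $t$ with an edge from every final state. Delete all vertices that lie on no $s$–$t$ walk. This takes linear time. If nothing remains, no word is accepted and all our questions have the answer yes.

Let $G$ be the resulting graph, with $n$ vertices and $m$ edges. A *run* is an $s$–$t$ walk, and $R(\ell)$ is the number of runs of length $\ell$. The word of length $\ell$ has $R(\ell+2)$ accepting runs. So we must decide whether $R(\ell)\le1$ for all $\ell$.

### 2.1 Long runs form residue classes

A *cycle* is a simple directed cycle, possibly a loop. A walk *meets* a cycle if they share a vertex. Call $G$ *thin* if no walk meets two different cycles.

**Lemma 1.** Thinness can be tested in time $O(n+m)$. If $G$ is not thin, then $R$ is unbounded.

*Proof.* The graph is thin exactly when every strongly connected component containing an edge is a single cycle, and no such component reaches another. Compute the components [7] and check this in topological order.

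If $G$ is not thin, some run meets two cycles $C\ne C'$. For $0\le j\le k$, insert $j|C'|$ turns around $C$ and $(k-j)|C|$ turns around $C'$. These $k+1$ runs have the same length. They are distinct, since they use an edge of $C\setminus C'$ different numbers of times. ∎

Now assume that $G$ is thin. For a walk $\pi$, let $b(\pi)$ be the length of the cycle it meets, or $0$ if there is none. Call a run $\rho$ a *seed* if
$$n\le|\rho|<n+b(\rho).$$
Every seed has length less than $2n$.

**Lemma 2.** For $\ell\ge n$, the number $R(\ell)$ equals the number of seeds $\rho$ with $\ell\equiv|\rho|\pmod{b(\rho)}$.

*Proof.* A run of length at least $n$ repeats a vertex, so it meets a cycle $C$, say of length $b$. Since $C$ is a component, the run consists of a path to $C$, a stretch around $C$, and a path from $C$.

Group together the runs that differ only in the number of full turns. Each group has one run of each length $a,a+b,a+2b,\dots$, and $a<n$ because its shortest run repeats no vertex. The group therefore contains exactly one seed $\rho$. It contains a run of length $\ell\ge n$ exactly when $\ell\equiv|\rho|\pmod b$. Sum over the groups. ∎

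### 2.2 Short runs can be listed

An unambiguous graph has at most $L$ runs of length below $L$. So we can afford to list the short runs, as long as we spend time only where a walk has a choice.

**Lemma 3.** In time $O(n+m)$ we can either conclude that $G$ is ambiguous, or list $(|\rho|,b(\rho))$ once for each run $\rho$ of length less than $2n$. The list has $O(n)$ entries.

*Proof.* We store a walk only as its last vertex, its length and its value of $b$. Concatenation then takes constant time: add the lengths and take the larger $b$.

The *forced walk* $F(v)$ starts at $v$ and continues while the current vertex has out-degree exactly one. Each step decreases the distance to $t$. Hence $|F(v)|<n$, and $F(v)$ ends at $t$ or at a vertex of out-degree at least two. If $v\to w$ is the only edge leaving $v$, then $F(v)$ is that edge followed by $F(w)$. So memoised recursion computes all forced walks in time $O(n)$.

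Define a tree of walks with root $F(s)$.

- A node $\pi$ is a leaf if it ends at $t$ or if $|\pi|\ge2n$.
- Otherwise $\pi$ has one child for each edge $v\to w$ leaving its last vertex $v$. That child is $\pi$, followed by the edge, followed by $F(w)$.

Every internal node has at least two children. Every run of length less than $2n$ occurs exactly once as a leaf, reached by following its choices from the root.

Each leaf has length less than $3n$, so it extends to a run of length less than $4n$. Different leaves extend to different runs, since they take different edges after their last common ancestor. So if $G$ is unambiguous, the tree has at most $4n$ leaves, and hence fewer than $8n$ nodes.

Traverse the tree depth-first, in constant time per node. If $8n$ nodes are visited, stop and report ambiguity. Otherwise output the leaves of length less than $2n$. ∎

### 2.3 Counting intersections

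Let $\mu$ be the Möbius function. We use its defining property: $\sum_{e\mid x}\mu(e)$ is $1$ for $x=1$ and $0$ for $x>1$.

**Lemma 4.** Given residue classes $a_i+b_i\mathbb Z$ for $1\le i\le K$, with repetitions allowed, put
$$c(d,e,r)=\#\{\,i:\ de\mid b_i\ \text{ and }\ a_i\equiv r \pmod d\,\}.$$
The number of ordered pairs $(i,j)$ whose classes intersect is
$$X=\sum_{d,e\ge1}\mu(e)\sum_{r=0}^{d-1}c(d,e,r)^2.$$
In particular, the classes are pairwise disjoint if and only if $X=K$.

*Proof.* Expand the squares. With $g=\gcd(b_i,b_j)$, the pair $(i,j)$ contributes
$$\sum_{d\mid g,\ d\mid a_i-a_j}\ \ \sum_{e\mid g/d}\mu(e).$$
The inner sum vanishes unless $d=g$. So the contribution is $1$ if $g\mid a_i-a_j$, and $0$ otherwise. Since $b_i\mathbb Z+b_j\mathbb Z=g\mathbb Z$, this is exactly the condition for the two classes to intersect. The $K$ pairs $(i,i)$ always count. ∎

### 2.4 The algorithm

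1. Reject if $G$ is not thin.
2. Run the search of Lemma 3. Reject if it reports ambiguity or lists two runs of equal length.
3. For the $K$ seeds in the list, form the classes $|\rho|+b(\rho)\mathbb Z$. Accept if and only if $X=K$.

A rejection in the first two steps is correct by Lemmas 1 and 3. If both steps pass, then $R(\ell)\le1$ for $\ell<2n$, and all seeds have been listed. Two residue classes that intersect share arbitrarily large integers. So by Lemmas 2 and 4, step 3 accepts exactly when $R(\ell)\le1$ for all $\ell\ge n$.

Steps 1 and 2 take linear time. For step 3, sieve $\mu$ and the divisor lists of $1,\dots,n$ in time $O(n\log n)$. For each class $a+b\mathbb Z$, write down the triples $(d,e,a\bmod d)$ with $de\mid b$. Sort all these triples. Their multiplicities are the nonzero values of $c$, which give $X$.

There are $O(n)$ classes, and each $b\le n$ has at most $n^{o(1)}$ divisors [8, Theorem 315]. So step 3 takes time $n^{1+o(1)}$. This proves that unary unambiguity is decidable in time $|\mathcal A|^{1+o(1)}$. ∎

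## 3. Computing $X$ in time $O(n\log n)$

To prove Theorem 1, we process classes with the same modulus together. The distinct moduli are lengths of disjoint cycles, so they sum to at most $n$.

For each modulus $b$ and each $d\mid b$, define an array of length $d$ by
$$H_{b,d}[r]=\#\{\,i:\ b_i=b,\ a_i\equiv r\pmod d\,\}.$$
Fill the arrays $H_{b,b}$ directly, in total time $O(n)$. Then take the divisors $d$ of $b$ in decreasing order. For each prime $p\mid d$, compute $H_{b,d/p}$ in time $O(d)$ by adding the entries of $H_{b,d}$ whose indices agree modulo $d/p$.

Next compute the arrays
$$c(d,e,\cdot)=\sum_{b:\ de\mid b}H_{b,d}.$$
Keep a pointer for each of the $O(n\log n)$ pairs with $de\le n$, and allocate each array when it is first needed. Summing the squares costs no more than filling the arrays.

Let $\omega(b)$ be the number of distinct primes dividing $b$, and let $h(b)=\sum_{u\mid b}1/u$. Up to a constant factor, the work for the modulus $b$ is at most
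$$\omega(b)\sum_{d\mid b}d+\sum_{de\mid b}d\ \le\ b\,\bigl(\omega(b)h(b)+h(b)^2\bigr).$$
For the second sum, we wrote $d=b/(eu)$ with $e\mid b$ and $u\mid b$.

The trivial bounds $\omega(b),h(b)=O(\log n)$ already give total time $O(n\log^2n)$. More precisely, $\omega(b)!\le b\le n$ gives $\omega(b)=O(\log n/\log\log n)$. The classical bound on the sum of divisors gives $h(b)=O(\log\log n)$ [8, Theorem 323]. So the work for $b$ is $O(b\log n)$, and the total is $O(n\log n)$. All integers used have $O(\log n)$ bits. This proves Theorem 1. ∎

**Remark.** As in [1], the running time depends only on $|Q|$ if every state is promised to lie on an accepting run. Fix a spanning tree of $G$ directed away from $s$. Each non-tree edge is the first non-tree edge of some run of length less than $2n$. So unambiguity forces $m-(n-1)\le2n$, and we may reject as soon as we have read $3n$ edges.

## 4. Proof of Theorem 2

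**Finite ambiguity.** By Lemmas 1 and 2, $R$ is bounded exactly when $G$ is thin. Lemma 1 tests this in linear time.

**Polynomial ambiguity.** Test in linear time whether some vertex has two outgoing edges inside its own strongly connected component.

If so, these edges begin closed walks $x$ and $y$ at that vertex. The walks $xy$ and $yx$ are distinct and equally long. Choosing between them $j$ times gives $2^j$ runs of one length $O(j)$, so the ambiguity is not polynomial.

If not, a run of length $\ell$ is determined by its edges between components and their positions. It has fewer than $n$ such edges, so $R(\ell)\le(m\ell+1)^n$.

**Determinisability.** The automaton is unambiguous, so $G$ is thin. Its cycles are components, and their mean weights can be compared in linear time. We claim that the automaton is determinisable exactly when all these means are equal.

Let $f(\ell)$ be the weight of the word of length $\ell$, when that word is accepted. Repeating a cycle gives accepted lengths along which $f(\ell)/\ell$ tends to the mean of that cycle. A deterministic unary automaton accepting infinitely many words follows a path into one cycle, so it allows only one such limit. This proves necessity.

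Conversely, suppose all means equal $\alpha$, and let $P$ be the product of the cycle lengths. If there are no cycles, take $\alpha=0$ and $P=1$. For $\ell\ge n$, the groups in the proof of Lemma 2 show that length $\ell$ is accepted exactly when $\ell+P$ is, and that then
$$f(\ell+P)=f(\ell)+\alpha P.$$
Extend $f$ to the rejected lengths, by $0$ below $n+P$ and by this equation afterwards. Then $f(0)=0$, and both acceptance and the integers $f(\ell+1)-f(\ell)$ have period $P$ from $n$ onwards. Take a path of length $n$ leading into a cycle of length $P$. Give it these differences as weights, and make the states at accepted lengths final. This is an equivalent deterministic automaton. ∎

## 5. Proof of Theorem 3

We use the hypotheses of [1].

**The $q$-OV hypothesis** ($q=2,3$). The input is $q$ sets $A_1,\dots,A_q\subseteq\{0,1\}^d$, each of size $N$. The question is whether one can choose a vector from each set so that no coordinate is $1$ in all the chosen vectors. The hypothesis says that for every $\varepsilon>0$ there is a $c$ such that no $O(N^{q-\varepsilon})$ algorithm exists for $d=c\log N$.

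**The $k$-Cycle hypothesis.** For every $\varepsilon>0$ there is a $k$ such that no $O(m^{2-\varepsilon})$ algorithm finds a $k$-cycle in a directed graph with $m$ edges.

It suffices to consider detecting a $k$-cycle. To find one, split the edges into $k+1$ nearly equal parts, delete a part whose removal leaves a $k$-cycle, and repeat. The sizes decrease geometrically.

### 5.1 Hard intersection instances

A *block* is an unambiguous NFA over $\{0,1\}$ whose accepted words all have the same length $\lambda\ge2$. It has one initial state, with no incoming transitions, and one final state, with no outgoing transitions. We construct blocks $B_i$ with a common $\lambda$, whose languages $L_i$ have a common word exactly when the given instance has a solution.

**From $q$-OV.** Read a word of length $qd$ as a $q\times d$ matrix, listed column by column. Let $L_i$ consist of the matrices that have no all-ones column and whose $i$th row lies in $A_i$. Then $L_1\cap\dots\cap L_q$ is precisely the set of solutions.

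For each $a\in A_i$, the block $B_i$ has a separate chain of $d$ stages from its initial state to its final state. Stage $j$ consists of parallel paths, one spelling each column $z\ne1^q$ with $z_i=a_j$. A word determines $a$ and all the paths, so $B_i$ is unambiguous. Its size is $O(Nd)$.

**From $k$-Cycle.** Fix $k$ and discard isolated vertices, so that at most $2m$ vertices remain. We use deterministic colour-coding [9]. In time $O(m\log m)$, it constructs $O(\log m)$ colourings of the vertices by $\mathbb Z/k$ such that every set of $k$ vertices is coloured injectively by one of them.

Compose each colouring with all $k!$ permutations of the colours. For each result, keep only the edges that increase the colour by $1$ modulo $k$. Every $k$-cycle survives in one of these $O(\log m)$ subgraphs. In each subgraph, a closed walk of length $k$ sees all $k$ colours, so it is a $k$-cycle.

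Fix one subgraph, and give its vertices distinct codes $\bar v$ of a common length $\beta=O(\log m)$. Put
$$L_1=\{\bar v_0\bar v_1\cdots\bar v_k:\ v_0\to\dots\to v_k\text{ is a walk}\},\qquad L_2=\bigcup_v\ \bar v\,\{0,1\}^{(k-1)\beta}\,\bar v.$$
These languages intersect exactly when the subgraph has a closed walk of length $k$.

The block $B_1$ has states $(v,i)$ for $0\le i\le k$, with all $(v,k)$ merged into the final state. It has a path spelling $\bar v$ from the initial state to each $(v,0)$. For each edge $u\to v$ and each $i<k$, it has a path spelling $\bar v$ from $(u,i)$ to $(v,i+1)$. The block $B_2$ has one chain for each $v$, with both letters allowed at the middle positions. Both blocks are unambiguous and have size $O(m\log m)$.

### 5.2 Gluing blocks

Write $p\xrightarrow{B}p'$ for a fresh copy of $B$ whose initial and final states are identified with $p$ and $p'$. Each passage through the copy reads a word of its language, in exactly one way. Below, the words $w_i$ have length $\lambda$.

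**Unambiguity and polynomial ambiguity.** Take a state $p$, both initial and final, with
$$p\xrightarrow{B_1}p,\qquad p\xrightarrow{B_2}p.$$
Accepted words have the form $w_1\cdots w_j$. The number of accepting runs is the product, over $i$, of the number of languages among $L_1,L_2$ that contain $w_i$.

If $L_1\cap L_2=\varnothing$, the automaton is unambiguous. If $w\in L_1\cap L_2$, then $w^j$ has $2^j$ accepting runs. So either test decides whether the languages intersect.

**Finite ambiguity.** Take an initial state $p$ and a final state $p'$, with
$$p\xrightarrow{B_1}p,\qquad p\xrightarrow{B_2}p',\qquad p'\xrightarrow{B_3}p'.$$
An accepting run on $w_1\cdots w_j$ is determined by the index of the factor it reads in $B_2$. If three runs have indices $i<i'<i''$, then $w_{i'}\in L_1\cap L_2\cap L_3$. (The same three-run argument appears in [10, §3].)

So an empty intersection gives at most two accepting runs on every word. If instead $w$ lies in all three languages, then $w^j$ has $j$ accepting runs.

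**Determinisability.** For $i=1,2$, take an initial state $p_i$ with
$$p_i\xrightarrow{B_i}p_i',\qquad p_i'\xrightarrow{B_i}p_i'.$$
Add a transition from $p_i'$ to a new final state, reading $0$ if $i=1$ and $1$ if $i=2$. Give all transitions of the first part weight $0$, and all transitions of the second part weight $1$.

Each part is unambiguous, and the last letter determines the part. So the union $\mathcal W$ is always unambiguous. It computes
$$\mathcal W(y)=0\ \text{ for } y\in L_1^+0,\qquad \mathcal W(y)=|y|\ \text{ for } y\in L_2^+1.$$

If $w\in L_1\cap L_2$, then $\mathcal W(w^j1)-\mathcal W(w^j0)$ is unbounded in $j$. In a deterministic automaton, the runs on these two words differ only in their last transition, so the difference would be bounded. Hence $\mathcal W$ is not determinisable.

If $L_1\cap L_2=\varnothing$, a deterministic automaton can read the first $\lambda$ letters along a binary tree. If they form a word of $L_1$, it pays nothing and continues in a deterministic automaton for $L_1^*0$ with all weights $0$. If they form a word of $L_2$, it pays $\lambda$ on the last tree edge and continues in one for $L_2^*1$ with all weights $1$. Otherwise it rejects. Hence $\mathcal W$ is determinisable.

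This reduction respects the promise of unambiguity on every instance. By contrast, the reduction to the twins property in [1] produces an ambiguous weighted automaton whenever its input NFA is ambiguous.

### 5.3 Running times

We may assume $\varepsilon<1$. Each glued automaton is built in time linear in the total size of its blocks. An algorithm excluded by Theorem 3 would therefore solve the corresponding $q$-OV problem, for every $c$, in time
$$O\bigl((N\log N)^{q-\varepsilon}\bigr)=O(N^{q-\varepsilon/2}).$$
In part 1 it would also detect $k$-cycles, for every $k$, in time
$$O\bigl((m\log m)^{2-\varepsilon}\log m\bigr)=O(m^{2-\varepsilon/2}).$$
These bounds contradict the respective hypotheses. ∎

## References

[1] K. Drabik, A. Dürr, F. Frei, F. Mazowiecki, K. Węgrzycki. *Fine-grained complexity of ambiguity problems on automata and directed graphs.* arXiv:2501.14725, 2025.

[2] A. Weber, H. Seidl. On the degree of ambiguity of finite automata. *Theoretical Computer Science* 88 (1991), 325–349.

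[3] C. Allauzen, M. Mohri, A. Rastogi. General algorithms for testing the ambiguity of finite automata and the double-tape ambiguity of finite-state transducers. *International Journal of Foundations of Computer Science* 22 (2011), 883–904.

[4] C. Allauzen, M. Mohri. Efficient algorithms for testing the twins property. *Journal of Automata, Languages and Combinatorics* 8 (2003), 117–144.

[5] J. Fornal, Y.-C. Sun. *On the problem of large gcd for disjoint residue classes.* arXiv:2607.24655, 2026.

[6] M. Wehar. *On the complexity of intersection non-emptiness problems.* PhD thesis, University at Buffalo, 2016.

[7] R. E. Tarjan. Depth-first search and linear graph algorithms. *SIAM Journal on Computing* 1 (1972), 146–160.

[8] G. H. Hardy, E. M. Wright. *An Introduction to the Theory of Numbers*, 5th edition. Oxford University Press, 1979.

[9] N. Alon, R. Yuster, U. Zwick. Color-coding. *Journal of the ACM* 42 (1995), 844–856.

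[10] S. Kiefer, F. Mazowiecki, A. Ryzhikov, A. Wiśniewski. *Stronger bounds on the degree of ambiguity of finite automata.* arXiv:2610.08525, 2026.
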